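# What Disconnects a Random Graph With a Given Degree Sequence?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a uniformly random simple graph with prescribed positive degrees, $n$ vertices and $m$ edges. Let $\kappa$ be the least number of vertices whose degrees form the degree sequence of a graph. We prove, for arbitrary degrees, that if $G$ is conditioned to be disconnected, then with probability bounded away from zero it has a component with $O(\kappa)$ vertices. We deduce an explicit bound on the probability of disconnection which strengthens a theorem of Addario-Berry, Reed and Yuan. For every fixed minimum degree $\delta\ge3$ it gives the optimal estimate $O(n^{\delta+1}/m^{\delta(\delta+1)/2})$. We also show that edge and triangle components are the only obstructions to connectivity with high probability. When there are $o(\sqrt m)$ leaves, we turn this into an explicit necessary and sufficient condition on the degrees.

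## 1. Introduction

Let $\mathcal D=(d(1),\dots,d(n))$ be a sequence of positive integers, and let $\mathcal G$ be the set of simple graphs on $[n]$ with these degrees. We assume that $\mathcal D$ is *feasible*, meaning that $\mathcal G\neq\emptyset$. Write $G(\mathcal D)$ for a uniformly random member of $\mathcal G$, $m$ for its number of edges, $n_j$ for its number of vertices of degree $j$, and $p$ for the probability that it is disconnected. Let $d(S)=\sum_{i\in S}d(i)$, let $\Delta$ be the maximum degree, and let $D^*$ be the sum of the $\Delta$ largest degrees. By *whp* we mean with probability tending to one as $m\to\infty$.

Addario-Berry, Reed and Yuan [2] proved that, with $x_+=\max(x,0)$,

$$
p=O\left(\frac{(n_1-1)_+^2}{m}+\frac{(n_2-2)_+^3}{m^3}+\frac{n_1(n_2-1)_+^2n_3}{m^4}+\frac{(n_2-1)_+^2(n_3-1)_+^2}{m^5}+\frac{(n_3-3)_+^4}{m^6}+\frac n{m^6}\right).\tag{1.1}
$$

This bound never falls below $n/m^6$, however few vertices of low degree there are. It also says nothing once $n_1=\Omega(\sqrt m)$ or $n_2=\Omega(m)$. We improve it in both directions.

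Call a nonempty set $S\subseteq[n]$ *feasible* if $(d(i))_{i\in S}$ is feasible. Let $\kappa\ge2$ be the least size of a feasible set, so that every component has at least $\kappa$ vertices. For a connected graph $H$ with $m(H)\ge1$ edges and $n_j(H)$ vertices of degree $j$, put

$$
\rho=\frac{\kappa^2}{m},\qquad u_H=\rho^{\,m(H)}\prod_{j\ge1}\binom{n_j}{n_j(H)},\qquad u=\max_H u_H .
$$

**Theorem 1.1.** *There is an absolute constant $C$, and for each $\epsilon\in(0,1)$ a constant $A=A(\epsilon)$, such that the following hold for every feasible $\mathcal D$.*

*(a) $p\le C^{\kappa^2}u$.*

*(b) If $\kappa\ge C$, then $p\le(\kappa/en)^{\kappa^2/C}$.*

*(c) If $D^*\le(1-\epsilon)m$ and $m\ge A\kappa^2$, then $p\ge A^{-\kappa^2}\min(1,u)$.*

Under the hypotheses of (c), this determines $p$ up to a constant factor whenever $\kappa$ is bounded. The theorem implies (1.1), as we check in Section 6. It also has the following consequences.

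**Corollary 1.2.** *(a) Fix $\delta\ge3$. If all degrees are at least $\delta$, then $p=O(n^{\delta+1}/m^{\delta(\delta+1)/2})$. This is the order of $p$ if also $n_\delta=\Omega(n)$ and $D^*\le(1-\Omega(1))m$.*

*(b) Let $\sigma$ be the minimum of $d(S)/2$ over feasible sets $S$. If $\sigma\to\infty$ and $\sigma=o(m)$, then $p\le(\sigma/m)^{(1+o(1))\sigma}$, with equality if $D^*\le(1-\Omega(1))m$.*

Our second theorem covers sequences with many vertices of degree one or two. For a nonempty set $S$ of vertices of degree at least three, define the Erdős–Gallai type slack

$$
\xi(S)=\sum_{w\in[n]}\min\big(d(w),|S\setminus\{w\}|\big)-d(S).
$$

Let $\xi$ be the minimum of $n_2$ and all the numbers $\xi(S)$. For each size of $S$, the minimum is attained by the vertices of largest degree. Let $p_0$ be the probability that some component of $G(\mathcal D)$ is an edge or a triangle.

**Theorem 1.3.** *(a) For every feasible $\mathcal D$, $p=O(p_0+m^{-1/3})$. Hence $G(\mathcal D)$ is connected whp if and only if $p_0\to0$.*

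*(b) For every feasible $\mathcal D$, $p=O\big((n_1^2+\xi)/m+m^{-1/3}\big)$. If $n_1=o(\sqrt m)$, then $G(\mathcal D)$ is connected whp if and only if $\xi=o(m)$.*

In particular, (b) characterizes connectivity whp for all sequences of minimum degree at least two. When $n_1$ and $D^*$ are both large, (a) identifies the obstruction, but we do not obtain a formula for its probability.

Both theorems rest on the following result, which also holds for all degree sequences.

**Theorem 1.4.** *There is an absolute constant $C_0$ such that, for every feasible $\mathcal D$ with $p>0$,*

$$
\mathbf P\{G(\mathcal D)\text{ has a component with at most }C_0\kappa\text{ vertices}\mid G(\mathcal D)\text{ is disconnected}\}\ge 1/C_0 .
$$

### 1.1. The Configuration Model

Give each vertex $i$ a set of $d(i)$ half-edges. Call a perfect matching of the half-edges *simple* if the multigraph it defines is simple, and let $\mathcal R$ be a uniformly random simple matching. Every member of $\mathcal G$ comes from the same number of matchings, so $\mathcal R$ generates $G(\mathcal D)$. We need this description only for Theorem 1.1(c).

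### 1.2. Switching

*Switching* on oriented edges $(x,y)$ and $(x',y')$ replaces them by $xy'$ and $x'y$. Its use for random graphs with given degrees goes back to McKay [12]. We also use larger degree-preserving operations, sometimes with weights, and always through the same double count. If each graph in $\mathcal A$ sends operations of total weight at least $a$ into $\mathcal B$, and each graph in $\mathcal B$ receives weight at most $b$, then $a|\mathcal A|\le b|\mathcal B|$.

As a first example, we prove a variant of an estimate of Gao and Ohapkin [7, Theorem 1].

**Lemma 1.5.** *Let $D^*\le(1-\epsilon)m$, with $m$ large in terms of $\epsilon$. Let $N$ be a set of at most $\epsilon m/4$ pairs contained in some simple matching. Let $h,h'$ be half-edges not covered by $N$, at distinct vertices $v,v'$ which are not joined by $N$ and satisfy $d(v)d(v')\le\epsilon m/2$. Then*

$$
\frac{\epsilon}{8m}\le\mathbf P\{hh'\in\mathcal R\mid N\subseteq\mathcal R\}\le\frac1{\epsilon m}.
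$$

*Proof.* The $(\Delta+1)$st largest degree is at most $\min(\Delta,2m/\Delta)$. Hence the degrees in a closed neighbourhood $\Gamma[a]$ sum to at most $D^*+\sqrt{2m}$. Given a simple matching containing $N$ and vertices $a,a'$, there are therefore at least

$$2m-2|N|-2(D^*+\sqrt{2m})\ge\epsilon m$$

ordered matched pairs $(f,f')$ outside $N$ with $f$ not in $\Gamma[a]$ and $f'$ not in $\Gamma[a']$.

If $hh'$ is present, take $a=v$ and $a'=v'$, and replace $hh',ff'$ by $hf,h'f'$. The result is simple and determines the operation. This gives the upper bound.

The same bound holds for all uncovered half-edges at $v$ and $v'$, so these vertices are nonadjacent with conditional probability at least $1/2$. In that case let $g,g'$ be the partners of $h,h'$, at vertices $a,a'\notin\{v,v'\}$. Replace $hg,h'g',ff'$ by $hh',gf,g'f'$. The result is simple and arises in at most $(2m)^2$ ways. This gives the lower bound. ∎

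### 1.3. Previous Results

In 1981, Wormald [13] proved connectivity whp for bounded degrees which are all at least three. Łuczak [11] treated $\Delta\le n^{0.01}$ in 1992, including the case of minimum degree two. Cooper, Frieze and Reed [3] treated regular graphs of degree up to a small multiple of $n$ in 2002.

Federico and van der Hofstad [5] showed in 2017 that, under a second moment assumption on the degrees, connectivity whp is governed by the conditions $n_1=o(\sqrt m)$ and $n_2=o(m)$. Gao and Ohapkin [7] proved that these conditions are necessary and sufficient when $D^*=o(m)$, and observed that they are not necessary in general. Giant components for general sequences were studied by Joos, Perarnau, Rautenbach and Reed [10] and by Addario-Berry, Reed and Yap [1].

The closest work is [2]. Besides proving (1.1), it shows that (1.1) is tight when $D^*\le m/3$ and one of $n_1>1$, $n_2>2$, $n_3=\Omega(n^{1/4})$ holds. Its main tool says that if $n_1\le m^{1-\gamma}$ and $n_2\le10^{-6}m$, then two components with more than $4(\log m)^4$ edges occur with probability $o(m^{-6\log\log m})$. Theorem 1.4 plays the corresponding role here. It needs no bound on $n_1$ or $n_2$, and it has no additive error, so it applies however small $p$ is. Our proofs do not use the results of [2].

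We borrow several ideas. Switchings which repeatedly add edges across a cut appear in [2, 10], and switching after suppressing vertices of degree two appears in [10]. Our count of connected sets is that of Fomin and Villanger [6]. Repairing degrees along short alternating walks goes back to Jerrum, McKay and Sinclair [9].

## 2. A Proof Outline

Let $\mathcal S\subseteq\mathcal G$ consist of the graphs having a component with at most $8\kappa$ vertices. The *distance* between two graphs is the size of the symmetric difference of their edge sets.

In Section 3 we show that a graph which splits into two large parts is within distance $O(\kappa^2)$ of $\mathcal S$. This compares the number of such graphs with $|\mathcal S|$, at the cost of a factor $n^{O(\kappa^2)}$. We recover that factor by making many further switchings between the two parts.

When $\kappa$ is large, the gain from these switchings also pays for a union bound over the parts (Section 4). When $\kappa$ is bounded, we instead keep one part connected, so that it can be recognized afterwards (Section 5). Sequences with very many vertices of degree one or two need separate operations, which create path or cycle components directly. Together these arguments prove Theorem 1.4.

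Section 6 estimates the probabilities of small components and deduces the upper bounds. Section 7 proves the lower bounds.

We use two classical theorems.

* **Erdős–Gallai [4].** Positive integers $d_1\ge\dots\ge d_N$ with even sum are feasible if and only if $\sum_{i\le k}d_i\le k(k-1)+\sum_{i>k}\min(d_i,k)$ for all $k\le N$.
* **Hakimi [8].** For an integer $r$, a multigraph has an orientation with all outdegrees at most $r$ if and only if every vertex set $U$ spans at most $r|U|$ edges.

Logarithms are natural. Implicit constants are absolute, apart from dependence on parameters declared fixed.

## 3. Making a Small Component From Two Large Parts

We first show that few vertices have degree much below $\kappa$.

**Lemma 3.1.** *Let $q\ge2$ be an integer, and suppose $U\subseteq[n]$ contains no feasible set of size less than $q$. Then fewer than $q/4$ vertices of $U$ have degree at most $q/100$, and at most $20q$ have degree less than $0.8(q-1)$.*

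*Proof.* We use a weak form of a criterion from [14]: if $N$ positive integers have even sum, minimum $a$ and maximum $b$, and $N>b^2/a$, then they are feasible. Indeed, the right side of the Erdős–Gallai inequality is at least $kb$ when $k\le a$ or $k>b$. For $a<k\le b$, we have

$$kb-k(k-1)\le b(b-a)\le(N-k)a.$$

Let $r\ge1$ satisfy $1.1r+2<q$, and put $r_i=r/1.1^i$. Suppose $\lfloor1.1r_i\rfloor+2$ vertices of $U$ have degrees in $(r_i/1.1,r_i]$. After discarding at most one to correct the parity, they form a feasible set of size less than $q$, a contradiction. So the number of vertices of $U$ with degree at most $r$ is at most $\sum_{i:r_i\ge1}(1.1r_i+1)<24r$.

Taking $r=q/100$ proves the first claim for $q\ge100$, and it is trivial for smaller $q$. Taking $r=0.8q$ proves the second for $q\ge17$. For $q\le16$, note that $U$ has at most $j$ vertices of degree $j$ for each $j\le q-2$, since otherwise it would contain the degree sequence of $K_{j+1}$. ∎

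Applying the first claim with $q=\kappa$ gives

$$
d(S)\ge\kappa|S|/200\quad\text{for every feasible }S.\tag{3.1}
$$

In particular,

$$
n\le400\kappa/\rho,\qquad\text{and}\qquad\binom nk\le(1100/\rho)^k\quad\text{for }k\ge\kappa.\tag{3.2}
$$

An edge *misses* a set if it has no endpoint in it.

**Corollary 3.2.** *Let $J$ be a union of components of a graph in $\mathcal G$, with $t$ edges, and suppose $V(J)$ contains no feasible set of size less than $q$. Then every set $X$ of at most $\frac34(q-1)$ vertices is missed by at least $t/32-q^2$ edges of $J$.*

*Proof.* The degrees in $V(J)\setminus X$ sum to at least $t-q^2$. Those below $0.8(q-1)$ contribute at most $16q^2$. Each remaining vertex has at least $1/16$ of its neighbours outside $X$. ∎

The next lemma switches a prescribed set of edges into a large graph, even if that graph has vertices of very high degree.

**Lemma 3.3.** *Let $0<\eta\le1$ and $r\ge1$. Let $J$ be a graph with $t$ edges, in which every set of fewer than $r$ vertices is missed by at least $\eta t$ edges. Let $F$ be a directed multigraph, possibly with loops, vertex-disjoint from $J$. Suppose $F$ has arcs $(x_i,y_i)$, $1\le i\le s$, outdegrees at most $r$ and total degrees at most $k$.*

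*If $t\ge10^4\eta^{-3}(k^2+s)$, then there are at least $(\eta t/2)^s$ ways to choose and orient distinct edges $a_1b_1,\dots,a_sb_s$ of $J$ so that the $2s$ pairs $x_ia_i,\ y_ib_i$ are distinct.*

*Proof.* Call a vertex of $J$ *light* if its degree is at most $\eta t/(16k)$. At most $32k/\eta$ vertices are not light. We choose the edges in order, always with $b_i$ light.

At step $i$, let $X=\{a_l:l<i,\ x_l=x_i\}$. Since $|X|<r$, at least $\eta t$ edges miss $X$. Discard those already chosen and those with no light endpoint. These number at most $s+512k^2/\eta^2\le\eta t/8$. Also discard those meeting a light vertex already paired with $x_i$ or $y_i$. These number at most $2k\cdot\eta t/(16k)=\eta t/8$.

Take any remaining edge, with $b_i$ light. The pair $y_ib_i$ is new, and so is $x_ia_i$ if $a_i$ is light. A vertex which is not light and is already paired with $x_i$ lies in $X$, so $x_ia_i$ is new in every case. The two pairs differ because $a_i\ne b_i$. ∎

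**Lemma 3.4.** *There is an absolute constant $C_1$ with the following property. Suppose $G\in\mathcal G$ has a vertex partition $V_1,V_2$ with no edge between the parts and $|V_1|,|V_2|\ge C_1\kappa$. Then $G$ is within distance $200\kappa^2$ of a graph in $\mathcal S$.*

*Proof.* By (3.1), each part spans at least $C_1\kappa^2/400$ edges. Let $\kappa_i$ be the least size of a feasible subset of $V_i$, and assume $\kappa_2\le\kappa_1$. If $\kappa_2<8\kappa$, let $S$ be a feasible subset of $V_2$ of size $\kappa_2$. Otherwise let $S$ be any feasible set of size $\kappa$. Put $q=|S|$.

Delete all edges meeting $S$, and insert a graph on $S$ with the prescribed degrees. Each vertex outside $S$ has lost at most $q$ half-edges. The total loss is even and less than $q^2$. Pair up the lost half-edges so that at most one pair meets both parts. We repair each pair with at most three changes, so the total number of changes is at most $3q^2\le200\kappa^2$.

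Suppose $\kappa_2<8\kappa$. The pairs form a multigraph on $V_2\setminus S$ with maximum degree at most $q$. Orient it with outdegrees at most $r=\lceil q/2\rceil$. Since $\kappa_1\ge q$, Corollary 3.2 shows that Lemma 3.3 applies to $J=G[V_1]$ with $\eta=1/40$, provided $C_1$ is large. Replacing each $a_ib_i$ by $x_ia_i$ and $y_ib_i$ restores all degrees.

Suppose instead that $\kappa_2\ge8\kappa$. If some pair meets both parts, join it by an edge. Treat the other pairs in turn. For a pair at vertices $x,y$, choose an undeleted edge $ab$ of $G$ in the opposite part, and replace it by $xa$ and $yb$. We require $ab$ to miss the current neighbours of $x$ and $y$, and every vertex which has already served $\kappa$ times as $a$ or $b$.

Each vertex then has at most $2\kappa$ neighbours across the partition, and fewer than $\kappa$ vertices have served $\kappa$ times. So $ab$ must miss at most $5\kappa\le\frac34(8\kappa-1)$ vertices of its part. Fewer than $2\kappa^2$ edges are ever deleted, so Corollary 3.2 supplies a suitable edge when $C_1$ is large. ∎

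## 4. Analyzing Sequences With Large $\kappa$

In this section $\kappa\ge\kappa_0:=10^6$ and $\theta=\kappa/100$.

**Lemma 4.1.** *Let $S$ be a set of $k\le n/2$ vertices. Suppose either that $\mathcal F=\mathcal G$ and $k\ge\kappa$, or that $\mathcal F=\mathcal S$ and $k\ge32\kappa$. Let $\mathcal F_i$ consist of the graphs in $\mathcal F$ with exactly $i$ edges leaving $S$. Then for $i\le\theta k/200$,*

$$|\mathcal F_i|\le(k/en)^{\theta k/500}|\mathcal F|.$$

*Proof.* Consider $G\in\mathcal F_l$, where $l+2\le\theta k/100$. If $\mathcal F=\mathcal S$, fix a component with at most $8\kappa$ vertices. Call a vertex *good* if it is not in this component, has degree greater than $\theta$, and has at most $\theta/4$ neighbours across the cut. By Lemma 3.1, at most $k/4+k/4+k/25$ vertices on each side are not good. So there are at least $0.4k$ good vertices $x\in S$ and at least $0.2n$ good vertices $x'\notin S$.

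Given $x$ and $x'$, at least $\theta/2$ neighbours $y\in S$ of $x$ are nonadjacent to $x'$. Likewise, at least $\theta/2$ neighbours $y'\notin S$ of $x'$ are nonadjacent to $x$. Switching on $(x,y),(x',y')$ gives a graph in $\mathcal F_{l+2}$. Each such graph arises in at most $(l+2)^2$ ways. Hence

$$
|\mathcal F_l|\le\frac{(\theta k/100)^2}{0.02\,\theta^2kn}\,|\mathcal F_{l+2}|\le\frac{k}{en}\,|\mathcal F_{l+2}|.
$$

Apply this $\lfloor\theta k/400\rfloor\ge\theta k/500$ times, starting from $l=i$. ∎

*Proof of Theorem 1.1(b).* The smallest component of a disconnected graph has between $\kappa$ and $n/2$ vertices. Lemma 4.1 with $\mathcal F=\mathcal G$ and $i=0$ gives

$$
p\le\sum_{\kappa\le k\le n/2}\Big(\frac{en}k\Big)^k\Big(\frac k{en}\Big)^{\kappa k/50000}\le\sum_{\kappa\le k\le n/2}\Big(\frac k{en}\Big)^{\kappa k/10^5}\le2\Big(\frac\kappa{en}\Big)^{\kappa^2/10^5}.
$$

The last step holds because $k\log(en/k)$ has derivative at least $\log2$ in this range. So any $C\ge10^6$ works. ∎

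Since $(\kappa/en)^\kappa\le1/n$, we record that

$$
p\le n^{-\kappa/10^6}\qquad\text{whenever }\kappa\ge\kappa_0.\tag{4.1}
$$

**Corollary 4.2.** *There is an absolute constant $C_2$ such that, if $\kappa\ge\kappa_0$, at most $|\mathcal S|$ disconnected graphs in $\mathcal G$ have at least $C_2\kappa$ vertices in every component.*

*Proof.* Let $S$ be the vertex set of a smallest component of such a graph. Put $k=|S|$, $b=200\kappa^2$ and $L=\log(en/k)\ge1$. By Lemma 3.4, the graph is within distance $b$ of a member of $\mathcal S$, and that member has at most $b$ edges leaving $S$.

For large $C_2$ we have $b\le\theta k/200$. By Lemma 4.1, there are at most $(b+1)e^{-\kappa kL/50000}|\mathcal S|$ such members of $\mathcal S$. Each has at most $(en^2/b)^b$ graphs within distance $b$. Moreover,

$$
\log\left[\binom nk(b+1)\Big(\frac{en^2}b\Big)^b\right]\le kL+2b\log\frac n\kappa\le kL+400\kappa^2L\Big(1+\log\frac k\kappa\Big)\le\frac{\kappa kL}{10^5},
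$$

where the last step uses $\kappa\ge10^6$ and that $k/\kappa\ge C_2$ is large. The total is at most $|\mathcal S|\sum_{k\ge1}e^{-10k}\le|\mathcal S|$. ∎

## 5. Analyzing Sequences With Bounded $\kappa$

A *node* is a vertex whose degree is not two. Apart from its cycle components, a graph decomposes into *threads*: paths or cycles which begin and end at nodes and have no interior nodes. The *kernel* is the multigraph on the nodes with one edge for each thread. It has $M=m-n_2$ edges. A *tip* is an oriented edge whose head is a node, so each thread has two tips.

For an integer $T\ge1$, let $\mathcal P_T\subseteq\mathcal G$ consist of the graphs having a component with at most $T$ threads. Let $\mathcal P'_T$ consist of those having such a component with at most $10T$ edges. Thus $\mathcal P_1$ is the set of graphs with a path or cycle component. The first two lemmas hold for every $\kappa$.

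**Lemma 5.1.** *(a) $|\mathcal P_T|\le13|\mathcal P'_T|$.*

*(b) If $M\le m/10$, then $|\mathcal G|\le13|\mathcal P'_1|$.*

*(c) If $m\ge20$, then $|\mathcal P_1|=O(p_0|\mathcal G|)$.*

*Proof.* Take three consecutive vertices of degree two, in a thread or cycle component with at least six edges. We may suppress them and form a triangle on them, and the graph stays simple. A thread with $s$ edges offers at least $s-5$ such operations, and a cycle with $s\ge6$ edges offers $s$.

For (a), let $G\in\mathcal P_T\setminus\mathcal P'_T$. Let $R$ be the total number of edges in components with at most $T$ threads. These components offer at least $R/2$ operations. Each preserves $R$ and produces a graph with exactly one triangle component. To reverse it, we insert the triangle's vertices into an edge, in at most $6R$ ways. Counting separately for each $R$ gives $|\mathcal P_T\setminus\mathcal P'_T|\le12|\mathcal P'_T|$.

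For (b), a graph outside $\mathcal P'_1$ offers at least $m-5M\ge m/2$ operations, and each result arises in at most $6m$ ways.

For (c), let $\mathcal A_r$, $r\le10$, consist of the graphs whose smallest path or cycle component has $r$ edges. Suppose $G\in\mathcal A_r$ has no edge or triangle component. Suppress a vertex of degree two in a path or cycle component with $r$ edges, and use it to subdivide any of the $m-r\ge m/2$ edges outside that component. The result lies in $\mathcal A_{r-1}$, and its smallest path or cycle component is unique. It therefore arises in at most $9n_2\le9m$ ways. Hence $|\mathcal A_r|\le p_0|\mathcal G|+18|\mathcal A_{r-1}|$, where $\mathcal A_0=\emptyset$. Sum over $r$ and apply (a). ∎

**Lemma 5.2.** *If $m$ is large and $n_1\ge m^{5/9}$, then $\mathcal G$ contains $O(|\mathcal P_1|)$ disconnected graphs.*

*Proof.* Let $G\notin\mathcal P_1$ be disconnected. Given distinct leaves $v,v'$, let $(z,a)$ be the tip at the far end of the thread of $v$, so that $d(a)\ge3$. Let $w$ be the neighbour of $v'$. Each operation below gives a simple graph $G'$ whose only path component runs from $v$ to $v'$. Thus $G'$ determines $(v,v',z)$ up to two choices.

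*Case 1: no component contains more than half of the leaves.* Choose $v,v'$ in different components, in at least $n_1^2/2$ ways, and switch on $(z,a),(w,v')$. Specifying $(w,a)$ reverses this, so $G'$ arises in at most $4m=O(n_1^2)$ ways.

In the other cases, some component $H_1$ contains more than half of the leaves. Fix another component $H$.

*Case 2: $H$ is a tree.* Fix a leaf $v$ of $H$, choose any leaf $v'$ of $H_1$, and make the same switching. There are at least $n_1/2$ choices. In $G'$, the tip $(w,a)$ is a bridge with a tree on the side of its head.

Any graph in $\mathcal G$ has at most $4n_1$ such tips. Indeed, a tree component with $\ell$ leaves has fewer than $2\ell$ threads. In any other component, these tips cut off distinct nonempty sets of leaves which are pairwise nested or disjoint, and $\ell$ leaves admit at most $2\ell$ such sets. So $G'$ arises in at most $8n_1$ ways.

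*Case 3: $H$ contains a cycle.* Let $f(G)\ge1$ be the number of tips of $H$ which lie on cycles. Choose such a tip $(x,y)$ and distinct leaves $v,v'$ of $H_1$. Replace $za,wv',xy$ by $zv',xa,wy$, and give this operation weight $1/f(G)$. Then $G$ sends weight at least $n_1^2/5$.

To reverse it, first choose $(v,v',z)$ and $(x,a)$, in at most $4m$ ways. Both $H-xy$ and the remainder of $H_1$ are connected. So $(w,y)$ is a tip which is a bridge of $G'-xa$ separating $x$ from $a$, with its head on the side of $x$. List all such tips in order of distance from $x$. If $(w,y)$ is the $i$th, then its $i-1$ predecessors and $(x,y)$ lie on a cycle of $H$, so $f(G)\ge i$. Hence $G'$ receives weight at most $4m\sum_{i\le m}1/i=O(n_1^2)$.

Each case therefore accounts for $O(|\mathcal P_1|)$ graphs. ∎

For the remaining sequences we use the following count from [6]. A graph with at most $n$ vertices has at most

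$$
n\binom{k+f}{f}\le\frac{n(k+f)^f}{f!}\tag{5.1}
$$

connected sets of $k$ vertices with at most $f$ outside neighbours. To see this, start from one vertex of the set. Repeatedly ask whether the least undecided neighbour of the part found so far belongs to the set. There are $k-1$ positive answers and at most $f$ negative ones, and they determine the set.

**Lemma 5.3.** *There is an absolute constant $T$ such that, if $\kappa<\kappa_0$, $M>m/10$ and $n_1<m^{5/9}$, then at most $|\mathcal S|$ disconnected graphs lie outside $\mathcal P_T$.*

*Proof.* Let $T$ be sufficiently large and put $b=200\kappa_0^2$. Let $\mathcal N\subseteq\mathcal G$ consist of the graphs within distance $b$ of $\mathcal S$, so that $|\mathcal N|\le n^{2b}|\mathcal S|$.

Let $G\notin\mathcal P_T$ be disconnected. Fix a component $H$ with the least number $t$ of threads, so that $T<t\le M/2$. By Lemma 3.4, we may fix $G^\circ\in\mathcal S$ within distance $b$ of $G$. Let $Z$ consist of the endpoints of the edges on which $G$ and $G^\circ$ differ, together with the vertices of one component of $G^\circ$ of order at most $8\kappa$. Then $|Z|\le2b+8\kappa_0$.

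*Safe switchings.* We make $j=\lfloor t^{1/3}\rfloor$ successive switchings between $H$ and the rest of $G$. The *anchors* of a thread are its interior vertices, if it has any. A one-edge thread has one anchor, an endpoint of least degree. If a node anchors $r$ threads, then it is adjacent to $r$ nodes of degree at least $r$. So a vertex of $H$ anchors at most $\sqrt{2t}$ threads, and any vertex anchors at most $\sqrt{2M}$.

A thread of $G$ is *available* if none of its anchors lies in $Z$ or on an edge deleted earlier. Every tip contains an anchor, so no thread is used twice. At every step, at most $(|Z|+4j)\sqrt{2t}\le t/1000$ threads of $H$ are unavailable. Similarly, at least $0.49M$ threads outside $H$ are available.

Each switching uses a tip $(x,y)$ of an available thread in $H$ and a tip $(x',y')$ of an available thread outside $H$. Call this pair of tips *safe* if each of $xy'$ and $x'y$ contains an anchor of one of the two threads. The new edges then leave $V(H)$ and contain previously untouched vertices, so the graph stays simple.

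Any two such threads have at least two safe pairs of tips. Indeed, a pair is safe when both tails are anchors, which gives two pairs unless both threads are single edges. In that case, reversing both tips gives a second safe pair. It has the same effect, but we count it separately.

The final graph $G'$ lies in $\mathcal N$. This is because every deleted or added edge has an endpoint outside $Z$. The same switchings can therefore be made in $G^\circ$, and they leave its chosen component intact.

Let $H$ have $k$ nodes, of which $\ell$ are leaves.

*Case 1: $\ell\le t/100$.* Since $2t\ge3k-2\ell$, we have $k\le0.674t$. Fix a spanning tree of the kernel of $H$, and in $H$ use only threads outside this tree. At least $0.32t$ of them are available at each step. So there are at least $(2\cdot0.32t\cdot0.49M)^j$ sequences of safe pairs.

In the kernel of $G'$, the node set $W$ of $H$ is connected, and exactly $2j$ threads leave it. List them in the order in which their new edges $x_1y_1',x_1'y_1,x_2y_2',\dots$ were created. Then $G'$, $W$ and this list determine $G$ and the sequence. Indeed, $(x_i,y_i')$ is the tip of its thread with head outside $W$, and $(x_i',y_i)$ is the tip of its thread with head in $W$.

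We have $k+2j\le0.68t$. Summing (5.1) over $k$ and multiplying by $(2j)!$, we see that $G'$ arises in at most $n^2(0.68t)^{2j}$ ways. For this $t$, the number of graphs in Case 1 is thus at most

$$
n^2\left(\frac{0.68^2\,t}{2\cdot0.32\cdot0.49\,M}\right)^j|\mathcal N|\le n^2\Big(\frac{3t}{2M}\Big)^j|\mathcal N|.
$$

*Case 2: $\ell>t/100$.* In $H$, use only threads ending at leaves, with the tip pointing away from the leaf. Its tail is an anchor. Outside $H$, use tips whose tails are anchors. There are at least $(0.49Mt/200)^j$ sequences.

Let $W$ be the node set of $H$ without the $j$ leaves used. It is connected in the kernel of $G'$, exactly $j$ threads leave it, and $|W|+j\le2t$. The operation is determined by $G'$, $W$, the order of these threads and the ordered list of leaves. By (5.1), $G'$ arises in at most $n^2(2tn_1)^j$ ways. For this $t$, the number of graphs in Case 2 is at most

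$$n^2(820\,n_1/M)^j|\mathcal N|\le n^2M^{-j/4}|\mathcal N|.$$

Now sum over $t$. The ratio $3t/(2M)$ is at most $M^{-1/4}$ for $t\le\sqrt M$, and is always at most $3/4$. Since $n\le20M$, the total is at most

$$
(20M)^{2b+3}\Big(2M^{-\lfloor T^{1/3}\rfloor/4}+(3/4)^{\lfloor M^{1/6}\rfloor}\Big)|\mathcal S|.
$$

As $M>2T$, this is at most $|\mathcal S|$ when $T$ is large. ∎

*Proof of Theorem 1.4.* Take $C_0$ large. The claim is trivial if $n\le C_0\kappa$. Otherwise $m\ge n/2$ is large. Let $\mathcal B$ be the set of graphs having a component with at most $C_0\kappa$ vertices. All of them are disconnected, and $\mathcal B$ contains $\mathcal S$, $\mathcal P'_1$ and $\mathcal P'_T$, with $T$ as in Lemma 5.3.

It suffices to show that there are $O(|\mathcal B|)$ disconnected graphs, with a constant independent of $C_0$. For $\kappa\ge\kappa_0$, this follows from Corollary 4.2. For $M\le m/10$, it follows from Lemma 5.1(b). For $n_1\ge m^{5/9}$, it follows from Lemmas 5.2 and 5.1(a). In the remaining case, it follows from Lemmas 5.3 and 5.1(a). ∎

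## 6. Analyzing the Small Components

A *candidate* is a connected graph $H$ with $V(H)\subseteq[n]$ in which each vertex $i$ has degree $d(i)$. A smallest feasible set carries a candidate with at most $\kappa^2/2$ edges, so

$$
u\ge\min(1,\rho)^{\kappa^2/2}.\tag{6.1}
$$

**Lemma 6.1.** *Let $H$ be a candidate with $k$ vertices, and suppose some $s$ of its edges can be oriented with outdegrees at most $r$. Suppose that, whenever $H$ is a component of $G\in\mathcal G$, every set of fewer than $r$ vertices is missed by a fraction at least $\eta$ of the edges of $G-V(H)$. If $m\ge10^5\eta^{-3}k^2$, then $H$ is a component of $G(\mathcal D)$ with probability at most $\big(4k^2/(\eta m)\big)^s$.*

*Proof.* Apply Lemma 3.3 with $J=G-V(H)$, which has at least $m/2$ edges. There are at least $(\eta m/4)^s$ ways to replace the edges $x_iy_i,a_ib_i$ by $x_ia_i,y_ib_i$. To reverse this, we specify a neighbour $a_i$ of $x_i$ and a neighbour $b_i$ of $y_i$ for each $i$. There are at most $k^{2s}$ ways to do so. ∎

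*Proof of Theorem 1.1(a).* By (6.1), we may assume that $\rho$ is below any given absolute constant. By Theorem 1.4, it suffices to bound the expected number of components with at most $k_0=\lfloor C_0\kappa\rfloor$ vertices. These fall into $e^{O(\kappa^2)}$ isomorphism classes. The class of $H$ contains at most $k_0!\prod_j\binom{n_j}{n_j(H)}$ candidates.

*Suppose first that $\kappa\ge\max(2C_0,100)$.* Take $s=\min(m(H),\kappa^2)$ edges of $H$. A set $U$ spans at most $\min(\kappa^2,|U|^2/2)\le\kappa|U|/\sqrt2$ of them. So they can be oriented with outdegrees at most $r=\lceil\kappa/\sqrt2\rceil$, and $r-1\le\frac34(\kappa-1)$. By Corollary 3.2, Lemma 6.1 applies with $\eta=1/40$ and gives the bound $(160C_0^2\rho)^s$.

Candidates with at most $\kappa^2$ edges therefore contribute at most $e^{O(\kappa^2)}u$. By (3.2), the others contribute at most $e^{O(\kappa^2)}\rho^{\kappa^2-C_0\kappa}$. By (6.1), this too is at most $e^{O(\kappa^2)}u$.

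*Now suppose that $\kappa<\max(2C_0,100)$,* so that $k_0=O(1)$. Let $h$ be the least $j\le k_0$ with $n_j\ge m/(10k_0^2)$, and let $h=k_0+1$ if there is none. The degrees below $h$ sum to at most $m/10$.

Let $H$ be a component, let $t=m-m(H)$, and let $|X|<h$. A vertex of degree at least $h$ has at least a fraction $1/h$ of its neighbours outside $X$. So at least $(t-k_0^2-m/10)/(2h)\ge t/(4h)$ edges outside $H$ miss $X$. Thus Lemma 6.1 applies with $r=h$.

Let $H$ have $k$ vertices and $k-1+c$ edges. Take a spanning tree and $\min(c,\binom h2)$ further edges. The tree can be oriented with outdegrees at most $1$. The further edges contain no subgraph of minimum degree at least $h$, so they can be oriented with outdegrees at most $h-1$.

If $c\le\binom h2$, then $H$ is a component with probability $O(m^{-m(H)})$, and all such candidates contribute $O(u)$. If $c>\binom h2$, then $h\le k_0$, so $n_h=\Omega(m)$. For each $k$, these candidates contribute

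$$
O\Big(n^km^{-(k-1)-\binom h2}\Big)=O\Big(m^{1-\binom h2}\Big)=O(u_{K_{h+1}}).\qquad∎
$$

The next lemma shows that only small graphs matter in the definition of $u$.

**Lemma 6.2.** *If $\rho\le1100^{-8}$, then some connected $H$ with at most $4\kappa^2$ edges satisfies $u_H\ge\min(1,u)/27$.*

*Proof.* Let $H^*$ attain $u$, with $k$ vertices and $s>4\kappa^2\ge16$ edges.

Suppose $n_1(H^*)\le1$ and $n_2(H^*)\le2$. Then $k\le(2s+4)/3\le3s/4$. By (3.2),

$$u\le1100^s\rho^{s/4}\le\rho^{s/8}\le\rho^{\kappa^2/2},$$

so a candidate with $\kappa$ vertices will do.

Otherwise $\kappa\le3$. Put $z_j=n_j\rho^{j/2}$, so that $u\le\prod_jz_j^{n_j(H^*)}$. By (3.2), $z_j\le1$ for $j\ge3$. Also $u_{K_2}\ge z_1^2/4$ if $n_1\ge2$, and $u_{K_3}\ge z_2^3/27$ if $n_2\ge3$. This settles the case where $z_1>1$ or $z_2>1$. If $z_1,z_2\le1$, then $u\le z_1^2$ when $n_1(H^*)\ge2$, and $u\le z_2^3$ when $n_2(H^*)\ge3$. Again $K_2$ or $K_3$ will do. ∎

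*Deduction of (1.1).* Let $U\ge n/m^6$ be the sum in (1.1). We may assume that $U\le1$ and that $m$ is large. By (4.1), we may assume that $\kappa$ is bounded. Put $y_j=n_jm^{-j/2}=O(1)$. By Theorem 1.1(a) and Lemma 6.2, it suffices to show that $\prod_{v\in V(H)}y_{d(v)}=O(U)$ for each candidate $H$ of bounded size. We have

$$
y_1=O(U^{1/2}+m^{-1/2}),\quad y_2=O(U^{1/3}+m^{-1}),\quad y_3=O(U^{1/4}),\quad y_j\le n/m^2\ \ (j\ge4).
$$

The claim is immediate if $n_1(H)\ge2$, $n_2(H)\ge3$ or $n_3(H)\ge4$. If $H$ has a vertex of degree at least four and four further non-leaves, then the product is $O(nm^{-2}(U^{1/4}+m^{-1})^4)=O(U)$.

The remaining feasible degree sequences are

$$(1,2,2,3),\ (2,2,3,3),\ (1,2,2,3,4),\ (1,2,2,3,3,3),\ (1,2,3,3,3),\ (1,3,3,3,4).$$

The first four are covered by the third and fourth terms of (1.1). For the last two, use $y_1y_2,\ y_1y_4=O(U^{1/4}+m^{-3/2})=O(U^{1/4})$. ∎

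*Proof of Theorem 1.3(a).* We may assume that $m$ is large and, by (4.1), that $\kappa<\kappa_0$. By Lemmas 5.2 and 5.1(c), we may also assume that $n_1<m^{5/9}$. By Theorem 1.4 and Lemma 5.1(c), it remains to consider components of bounded size which are neither paths nor cycles.

Any one vertex is missed by at least $(t-n_1)/4$ of the $t$ edges outside such a component, so Lemma 6.1 applies with $r=2$. For a candidate with $k$ vertices and $k-1+c$ edges, use a spanning tree and $\min(c,2)$ further edges.

* If $c=0$, there are at least three leaves. These candidates contribute $O(n_1^3n^{k-3}m^{1-k})=O(m^{-1/3})$.
* If $c=1$, there is a leaf. These contribute $O(n_1n^{k-1}m^{-k})=O(m^{-4/9})$.
* Those with $c\ge2$ contribute $O(n^km^{-k-1})=O(m^{-1})$.

The equivalence follows, since $p_0\le p$ when $m>3$. ∎

Writing $d_S(w)$ for the number of neighbours of $w$ in $S$, every $G\in\mathcal G$ satisfies

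$$
\xi(S)=\sum_{w\in[n]}\min\big(d(w)-d_S(w),\ |S\setminus\{w\}|-d_S(w)\big),\tag{6.2}
$$

and all terms are nonnegative. Hence at most $\xi$ vertices of degree two have no neighbour of degree at least three.

*Proof of the upper bound in Theorem 1.3(b).* Let $m$ be large. By Lemma 6.1 with $r=1$, an edge component has probability $O(n_1^2/m)$. Given a triangle component, insert its vertices as a path into any of the other $m-3$ edges. The middle vertex and both its neighbours have degree two, and specifying the middle vertex reverses the operation. So a triangle component has probability at most $\xi/(m-3)$. Now apply part (a). ∎

## 7. Optimality

*Proof of Theorem 1.1(c).* Take $A$ large. Let $H$ be given by Lemma 6.2, with $k$ vertices and $s\le4\kappa^2$ edges. By (3.1), $2s/k\ge\kappa/200$, and so $k\le1600\kappa$.

On each vertex set with the same degrees as $H$, fix one candidate isomorphic to $H$. Consider all the matchings of half-edges which produce these candidates. By $d!\ge(d/e)^d$ and the convexity of $x\log x$, their number $Q$ satisfies

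$$
Q\ge\Big(\frac{\kappa}{200e}\Big)^{2s}\prod_j\binom{n_j}{n_j(H)}.
$$

Let $X$ count those contained in $\mathcal R$. Two of them can occur together only if their vertex sets are disjoint. Put $\alpha=\epsilon/8$. Applying Lemma 1.5 one pair at a time gives

$$
\mathbf EX\ge Q\Big(\frac\alpha m\Big)^s\ge\Big(\frac{\alpha}{(200e)^2}\Big)^su_H,
\qquad
\mathbf EX^2\le\mathbf EX+\frac{Q^2}{(\alpha m)^{2s}}\le\mathbf EX+\alpha^{-4s}(\mathbf EX)^2.
$$

Since $s<m$, the graph is disconnected whenever $X>0$. Therefore

$$
p\ge\frac{(\mathbf EX)^2}{\mathbf EX^2}\ge\tfrac12\min(\mathbf EX,\alpha^{4s})\ge A^{-\kappa^2}\min(1,u).\qquad∎
$$

*Proof of Corollary 1.2.* For (a), (4.1) lets us assume that $\kappa$ is bounded in terms of $\delta$. For large $m$ we have $n\rho^{\delta/2}\le1$. Every candidate has at least $\delta+1$ vertices, so $u\le(n\rho^{\delta/2})^{\delta+1}$. If $n_\delta=\Omega(n)$, then $\kappa=\delta+1$ and $u_{K_{\delta+1}}$ has this order. Apply Theorem 1.1.

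For (b), (3.1) gives $\kappa^2/400\le\sigma\le\kappa^2/2$, so $\kappa\to\infty$ and $\rho\to0$. Some candidate has exactly $\sigma$ edges, so $u\ge\rho^\sigma$. A candidate with $s\ge\sigma$ edges has at most $400s/\kappa$ vertices, so (3.2) gives $u_H\le\rho^{(1-o(1))s}$. Hence $u=(\sigma/m)^{(1+o(1))\sigma}$. The factors $e^{O(\kappa^2)}$ in Theorem 1.1 are absorbed by the error term. ∎

The last lemma shows that the condition $\xi=o(m)$ is necessary, and so completes the proof of Theorem 1.3(b).

**Lemma 7.1.** *Fix $c\in(0,1]$. If $m$ is large and $\xi\ge cm$, then $G(\mathcal D)$ has a triangle component with probability $\Omega(1)$.*

*Proof.* Put $\eta=c/8$, and fix $G\in\mathcal G$ with no triangle component. Call a vertex *heavy* if its degree exceeds $m^{2/3}$. There are at most $2m^{1/3}$ heavy vertices. Call a pair of distinct vertices *open* if they are nonadjacent and not both heavy.

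Let $L_0$ be the set of vertices of degree at most two. Given $L_i$, let $B_i$ be the set of vertices $w$ with at least $\eta d(w)$ neighbours in $L_i$, and put

$$
L_{i+1}=L_i\cup\big\{a:\ d(\{w\in B_i:aw\text{ is open}\})\ge\eta m\big\}.
$$

Choose $i\le2/\eta$ with $d(L_{i+1}\setminus L_i)\le\eta m$.

*We claim that $L_{i+1}=[n]$.* Suppose that $S=[n]\setminus L_{i+1}$ is nonempty, and consider (6.2). The vertices $w\notin B_i$ contribute at most $2\eta m+d(L_{i+1}\setminus L_i)\le3\eta m$.

For $w\in B_i$, write $|S\setminus\{w\}|-d_S(w)=g(w)+h(w)$, where $g(w)$ counts the open pairs from $w$ to $S$. Then $h(w)=0$ unless $w$ is heavy, in which case $h(w)\le2m^{1/3}\le d(w)$. It follows that $|S|\le g(w)+3d(w)\le4\max(g(w),d(w))$. So $w$ contributes at most

$$h(w)+\min(g(w),d(w))\le h(w)+4g(w)d(w)/|S|.$$

By the definition of $L_{i+1}$, we have $\sum_{w\in B_i}g(w)d(w)\le\eta m|S|$. Thus $\xi\le\xi(S)\le7\eta m+4m^{2/3}<cm$. This contradiction proves the claim.

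An *escape* from a vertex $a_0$ is a sequence of oriented edges $(w_1,a_1),\dots,(w_r,a_r)$, with $0\le r\le2/\eta+1$, such that every $a_{l-1}w_l$ is open and $a_r\in L_0$. Give it weight $m^{-r}$. A vertex of $L_{l+1}\setminus L_l$ has at least $\eta^2m$ possible first steps into $L_l$. By the claim, the escapes from any vertex have total weight at least $\eta^{2(i+1)}=\Omega(1)$.

Choose vertices $v_1,v_2,v_3$ of degree two, in $n_2^3\ge c^3m^3$ ways, and an escape from each of their six neighbours. If the escapes have $R$ edges in total, give this choice weight $m^{-3-R}$. The total weight is $\Omega(1)$.

The *pieces* of a choice are these $R$ edges and the three two-edge paths centred at $v_1,v_2,v_3$. Discard the choice if two pieces share an edge, share a non-heavy vertex, or contain adjacent vertices of $L_0$, one in each. A given piece conflicts with $O(m^{2/3})$ possible pieces, so the discarded weight is $O(m^{-1/3})$.

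For each remaining choice, delete the edges of all the pieces. Add the triangle $v_1v_2v_3$ and the $R$ open pairs of the escapes. Add three more edges pairing the final vertices of the escapes, by a fixed rule which never pairs the two escapes belonging to the same $v_l$.

All degrees are preserved, and each new edge joins distinct vertices which were nonadjacent. Each new edge outside the triangle has a non-heavy endpoint. That endpoint lies in only one piece and receives only one new edge. So the result is simple.

Every triangle component of the result contains a new edge, so there are $O(1)$ of them. The operation is determined by its result, the six lengths, the ordered triangle, and the list of the other $R+3$ new edges with orientations. For each $R$ there are $O(m^{R+3})$ possibilities, so each graph receives weight $O(1)$. Hence the number of graphs without a triangle component is at most a constant times the number with one. ∎
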